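\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\cL{\mathcal L}\def\cH{\mathcal H}\def\cD{\mathcal D}\def\cR{\mathcal R}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cO{\mathcal O}\def\cF{\mathcal F}
\def\bL{\mathbf L}\def\eps{\varepsilon}\def\ov{\overline}
\def\pt#1{\medskip{\bf #1}}

\begin{document}

\begin{center}
\Large\bf Spectral decomposition of difference Sturm--Liouville operators with arbitrary gamma weights
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
To a quotient $\mu$ of products of gamma functions Neretin attached a second order difference operator with imaginary shifts in $L^2(\R,|\mu|^2ds)$. He diagonalized several of these operators by classical index transforms. We diagonalize all of them, with any number of gamma factors and with an additional rational potential, fixing a self-adjoint extension when necessary. The kernel of the transform is a ratio of two finite determinants built from convergent series. We find the continuous spectrum and its multiplicity. In the absence of the potential we show that it carries no embedded eigenvalues.}

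\section{Introduction}

\pt{1.1. Formulation of problem.}
We write $f^*(s)=\ov{f(\ov s)}$, $T_\pm f(s)=f(s\pm i)$ and $x=e^{2\pi s}$. Fix $c\in\R$, numbers $a_1,\dots,a_m$ with $\Re a_k>0$, and arbitrary $b_1,\dots,b_n\in\C$. Put
$$
\mu(s)=e^{cs}\frac{\prod_k\Gamma(a_k+is)}{\prod_l\Gamma(b_l+is)},\qquad w=\mu\mu^*,
$$
$$
B=\frac{T_-\mu}{\mu}=e^{-ic}\frac{\prod_k(a_k+is)}{\prod_l(b_l+is)},\qquad A=B^*,
$$
and set $d=m-n$, $\gamma=\Re(\sum a_k-\sum b_l)$. Let $V=V^*$ be a rational function without real poles. We study the operator
\begin{equation}\label{L}
\cL f=A\,T_+f+qf+B\,T_-f,\qquad q=V-A-B,
\end{equation}
in $L^2(w)=L^2(\R,w\,ds)$. Its initial domain $\cH$ consists of the functions that are holomorphic in the closed strip $|\Im s|\le1$ (that is, in a slightly wider strip) and decrease there faster than any exponential.

For $V=0$ this is the family whose spectral decomposition is asked for in \cite{Ner}, Subsection 1.1. The domain used there is larger. Multiplication by $e^{-\tau s^2}$, $\tau\downarrow0$, shows that it gives the same closure.

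\pt{1.2. Solved problems.}
The known decompositions have hypergeometric kernels and few gamma factors. The Meixner--Pollaczek, continuous Hahn, continuous dual Hahn and Wilson polynomials \cite{KLS} give discrete spectra. Continuous spectra occur for the index hypergeometric transform \cite{Ner0}, the continuous Hahn transform \cite{GKR} and the Wilson function transform \cite{Gro}.

Neretin \cite{Ner} treated $\mu=1/\Gamma(is)$ and $\mu=\Gamma(a+is)/\Gamma(2is)$ on even functions, using the Kontorovich--Lebedev and Wimp transforms. In both cases $m<n$ and the spectrum fills the positive half-line. He also diagonalized, by the Vilenkin transform, an operator with $m=1$, $n=0$ and linear $V$.

\pt{1.3. Related problems.}
For $m=n=0$ and polynomial $V$ we get the deformed Schr\"odinger operators of Grassi and Mari\~no \cite{GM}. Their quantization conditions were proved in \cite{BGR}, and formulas for eigenfunctions are given in \cite{FGP}. For discreteness of the spectrum with confining potentials, see \cite{LST}.

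We borrow the following ideas.
\begin{itemize}
\item The series of Section 3 and the method of cancelling poles at the zeros of a Casoratian come from the theory of the periodic Toda chain \cite{Gut}, \cite{PG}, \cite{KT}.
\item The shape of the resolvent kernel is taken from Faddeev and Takhtajan \cite{FT}, who treated an exponential potential.
\item The model solutions of Section 4 are the leading terms of the formal solutions of Birkhoff \cite{Bir} and Adams \cite{Ada}. We correct them by Levinson's method.
\item Lemma \ref{pos} with the minus sign is the usual factorization of $\cL$, see \cite{OS}.
\end{itemize}

\pt{1.4. Results of the paper.}
Theorem \ref{th1} extends the decompositions of \cite{Ner} with $m<n$ to all such weights. On $(0,\infty)$ the spectrum is purely absolutely continuous of multiplicity two, and the kernel of the transform is written in terms of one series.

The main result is Theorem \ref{th2}. It gives the spectral decomposition of (\ref{L}) for all $m,n,c,a_k,b_l,V$, and is proved in Sections 5 and 6. If $\cL$ is not essentially self-adjoint, the theorem concerns one specified extension; we do not classify the others.

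In Section 7 we show that for $V=0$ there are no eigenvalues in the interior of the continuous spectrum. An example shows that this fails for a suitable $V$ vanishing at infinity.

\section{Preliminaries}

\pt{2.1. Regular functions.}
Let $k_l\ge0$ be the least integer with $\Re b_l+k_l\ge-1/2$. Let $\cB$ be the list of all numbers $b_l+k$, $0\le k\le k_l$, and let $p$ be its length. Thus $p=n$ if all $\Re b_l\ge-1/2$. For $\beta\in\cB$ put $\beta'=1+\beta$ if $\Re\beta\ge-1/2$, and $\beta'=-\ov\beta$ otherwise. Let $\cA$ be the list of all $a_k$ and of those $\beta'$ for which $\Re\beta<-1/2$. Define
$$
\Gamma_0=\prod_{\cB}\Gamma(\beta'+is)\Gamma(\ov{\beta'}-is),\qquad r=\prod_\cB(\beta+is)(\ov\beta-is),
$$
$$
M=e^{cs}\prod_{\alpha\in\cA}\Gamma(\alpha+is)\prod_\cB\Gamma(\beta'+is),\qquad \Delta=T_-M/M .
$$
The zeros $i\alpha$, $i\beta'$ of the polynomial $\Delta$ lie in the open upper half-plane. The relation $\Gamma(z+1)=z\Gamma(z)$ gives
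\begin{equation}\label{MM}
w\Gamma_0^2=rMM^*,\qquad wA\,\Gamma_0\,T_+\Gamma_0=M\,T_+M^* .
\end{equation}
We may assume that $qr$ is a polynomial. This is automatic for $V=0$. In general we insert equal factors $\Gamma(a+is)$, $\Re a>0$, in the numerator and denominator of $\mu$. For $f=\Gamma_0F$ the equation $\cL f=\lambda f$ becomes
\begin{equation}\label{bax}
\Delta^*\,T_+F+\Delta\,T_-F=(\lambda-q)r\,F .
\end{equation}

We call $f$ {\it regular} if $f/\Gamma_0$ is holomorphic in the closed strip $|\Im s|\le1$. A {\it solution} is a meromorphic function with $\cL f=\lambda f$. By (\ref{bax}), if $f$ is a solution and $F$ has no poles in $-1<\Im s\le1$, then $F$ is entire.

Let $\cD_0$ be the space of regular $f$ that decrease faster than any exponential in the strip and satisfy $\cL f\in L^2(w)$. Then $\cH\subset\cD_0$, with equality if all $\Re b_l>0$.

\pt{2.2. The Casoratian.}
Put
$$[f,g]=-iwA\,(f\,T_+g-g\,T_+f).$$
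Then
\begin{equation}\label{cramer}
[f,g]\,u=[u,g]\,f+[f,u]\,g,
\end{equation}
and $[f,g]-T_-[f,g]=iw(g\cL f-f\cL g)$. For regular $f,g$ the Casoratian is holomorphic in $-1\le\Im s\le0$, by (\ref{MM}). Cauchy's theorem therefore gives
\begin{equation}\label{green}
\int_{s_1}^{s_2}(g\cL f-f\cL g)\,w\,ds=\int_0^1[f,g](s-i\tau)\,d\tau\,\Big|_{s=s_1}^{s=s_2}.
\end{equation}
For two solutions with the same $\lambda$, the Casoratian is a function of $x$, and $[f,g]^*=[f^*,g^*]$. For regular solutions it is holomorphic in $x\in\C\setminus0$. If they also grow at most exponentially in the strip, it is a Laurent polynomial.

\pt{2.3. Profiles.}
We denote the ends $\pm\infty$ of $\R$ by $\eps=\pm1$ and use the coordinate $\sigma=\eps s$ near an end. By Stirling's formula,
\begin{equation}\label{w}
w\sim \mathrm{const}\cdot\sigma^{2\gamma-d}e^{-2\vartheta_\eps\sigma},\qquad \vartheta_\eps=\pi d/2-\eps c .
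\end{equation}
The {\it profile} of $f$ at the end is $h_f=(\sigma^dw)^{1/2}f$, so that $|f|^2w=|h_f|^2\sigma^{-d}$. The profiles of $AT_+f$ and $BT_-f$ are $\sigma^d(1+O(1/\sigma))T_\pm h_f$, the shifts being taken in $s$. Hence
\begin{equation}\label{prof}
[f,g]=-i\bigl(1+O(1/\sigma)\bigr)(h_f\,T_+h_g-h_g\,T_+h_f).
\end{equation}
Estimates at the ends are understood to be uniform in $|\Im s|\le1$, and for Casoratians in $-1\le\Im s\le0$.

\pt{2.4. Lemma on positivity.}

\begin{lemma}\label{pos}
If $f$ is regular and its profiles decrease exponentially, then
$$
\int_\R\bigl(AT_+f+BT_-f\pm(A+B)f\bigr)\ov f\,w\,ds=\int_\R\bigl|f(s+\tfrac i2)\pm f(s-\tfrac i2)\bigr|^2\,\bigl|\mu(s-\tfrac i2)\bigr|^2ds .
$$
\end{lemma}

{\sc Proof.} Since $\Re\beta'\ge1/2$, the function
$$\Gamma_0/T_+\Gamma_0=\prod_\cB\frac{\beta'-1+is}{\ov{\beta'}-is}$$
has no poles in $\Im s\ge-1/2$; a factor with $\Re\beta'=1/2$ equals $-1$. By (\ref{MM}), the functions $wAf^*T_+f$ and $wAf^*f$ are holomorphic in $-1/2\le\Im s\le0$. Shift their integrals by $-i/2$ and use $(wA)(s-i/2)=|\mu(s-i/2)|^2$. Shift the two terms containing $B$ by $+i/2$. The four resulting terms add up to the right-hand side. \hfill$\square$

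\section{The transform for $m<n$}

\pt{3.1. A series.}
In this section $V=0$, $m<n$ and $\lambda>0$. Define $s_j$ and $\zeta$ by
$$
(\lambda-q)r=\lambda\prod_{j=1}^{2p}(s-s_j),\qquad \zeta(s)=-\frac{A(s)B(s+i)}{(\lambda-q(s))(\lambda-q(s+i))}.
$$
Put
\begin{equation}\label{Q}
Q(s)=\frac{\Gamma_0(s)}{M(s)}\cdot\frac{\lambda^{is}e^{\pi ps}}{\prod_{j}\Gamma(1+is_j-is)}\cdot\Sigma(s),\qquad \Sigma(s)=\sum_Z\prod_{k\in Z}\zeta(s+ik).
\end{equation}
Here $Z$ runs over the finite sets of positive integers, including the empty set, that contain no two consecutive numbers. The series converges absolutely because $\zeta=O(s^{-2})$.

\pt{3.2. The statement.}
By a {\it test function} we mean a polynomial multiplied by $e^{-s^2}$. Test functions are dense in $L^2(w)$. Integral transforms are defined on them and extended by continuity.

\begin{theorem}\label{th1}
Let $V=0$ and $m<n$. The closure $\bL$ of $\cL|_{\cD_0}$ is self-adjoint and nonnegative.

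{\rm a)} For every $\lambda>0$ the function $Q$ is a regular solution, and
$$W:=[Q,Q^*]=W_0+W_1x+\dots+W_{2p}x^{2p},\qquad W_0W_{2p}\ne0 .$$

{\rm b)} For every $\lambda>0$ and $(c_-,c_+)\in\C^2$ there is exactly one regular function
$$\bigl(P_1(x)Q+P_2(x)Q^*\bigr)/W$$
such that $P_1,P_2$ are polynomials of degree at most $p$, $P_1(0)=c_-$, and the coefficient of $x^p$ in $P_2$ is $c_+$.

{\rm c)} Let $\Psi_-$ and $\Psi_+$ correspond to $(|W_0|^{1/2},0)$ and $(0,|W_{2p}|^{1/2})$. Then
\begin{equation}\label{F}
\cF g=(\cF_+g,\cF_-g),\qquad \cF_\eps g(\lambda)=\int_\R g(s)\,\ov{\Psi_\eps(s,\lambda)}\,w(s)\,ds
\end{equation}
is a unitary operator from $L^2(w)\ominus\ker\bL$ onto $L^2(\R_+,d\lambda/2\pi)\otimes\C^2$. It carries $\bL$ to multiplication by $\lambda$.

{\rm d)} If no $\Re b_l$ belongs to $\{-1/2,-3/2,\dots\}$, then $\ker\bL=0$.
\end{theorem}

The polynomials $P_1,P_2$ are found from $2p$ linear equations; see (\ref{Psi}) below. The theorem is proved in Subsection 7.3.

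\pt{3.3. Example: the Kontorovich--Lebedev transform.}
For $\mu=1/\Gamma(is)$ we have $q=0$ and $\Sigma={}_0F_1(1-is;\lambda^{-2})$. Therefore
$$Q=e^{\pi s}I_{-is}(2/\lambda),\qquad W=-i\lambda(1-x)^2/4\pi^2 .$$
The choice $P_1=-P_2=\sqrt\lambda\,(1-x)/2\pi$ gives
$$\Psi_++\Psi_-=2\lambda^{-1/2}K_{is}(2/\lambda).$$
On even functions we recover the decomposition of \cite{Ner}, Section 3.

\section{The general transform}

\pt{4.1. The ends.}
Now $m,n,V$ are arbitrary. For large real $s$ put
$$
U(s)=q(s)+\Bigl(2+\frac{1-d}{4s^2}\Bigr)|B(s+i/2)|,\qquad E_\eps=\lim_{s\to\eps\infty}U(s)\in[-\infty,\infty].
$$
We call $\eps$ a {\it limit circle end} in the following two cases:
\begin{itemize}
\item $d\le2$, $E_\eps=-\infty$, and $q$ has a pole of order at least $2$ at infinity;
\item $d\ge3$ and $\lim\sigma^{2-d}U<(d-2)^2/4$.
\end{itemize}
Put $I_\eps=(E_\eps,\infty)$ if $d\le2$ and $\eps$ is not a limit circle end. Otherwise put $I_\eps=\varnothing$.

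\pt{4.2. Model solutions.}
Let
$$
\Theta=e^{(\pi d/2-c)s}\,\frac{\prod_k\theta_{a_k}}{\prod_l\theta_{b_l}},\qquad
\theta_a(s)=\frac{\Gamma\bigl((1-a-is)/2\bigr)}{\Gamma\bigl((1+\ov a-is)/2\bigr)} .
$$
Then $AT_+\Theta=BT_-\Theta=:\rho\,\Theta$. The substitution $f=\Theta y$ turns $\cL f=\lambda f$ into
\begin{equation}\label{nf}
T_+y+T_-y=\omega y,\qquad \omega=(\lambda-q)/\rho .
\end{equation}
For large $R$ the function $\Theta$ has no zeros or poles in
$$\cR=\{s:\ \Im s+|\Re s|/\sqrt3\ge R\}.$$
In this region $\rho$ has an asymptotic expansion in integer powers of $s$ with leading term $s^d$. The identity $\rho(s-i/2)\rho(s+i/2)=|B(s+i/2)|^2$ shows that the coefficients are real and that, at the end $\eps$,
\begin{equation}\label{rho}
\eps^d\rho=|B(s+i/2)|\Bigl(1-\frac d{8s^2}+O(s^{-3})\Bigr).
\end{equation}
Write $\omega\sim s^\ell(\omega_0+\omega_1/s+\dots)$ with the least $\ell\ge0$ that serves for all $\lambda$. The $\omega_j$ are real affine functions of $\lambda$. The first nonconstant one is $\omega_{\ell+d}=\lambda+\mathrm{const}$.

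Define the {\it model solutions} $y_1,y_2$ by the following table, where $\ell=0$ in rows II--IV and $2\cosh k=\omega_0$.
$$
\begin{array}{c|l|l|l|l}
 &\text{condition}&y_{1,2}&\varphi&\text{discriminant}\\ \hline
\rm I&\ell>0&s^{-\ell/2}e^{\pm i\varphi}&\ell s(\ln s-1)+s\ln\omega_0+\frac{\omega_1}{\omega_0}\ln s&\omega_0\\
\rm II&\omega_0\not\equiv\pm2&e^{\pm i\varphi}&ks+\frac{\omega_1}{2\sinh k}\ln s&\omega_0^2-4\\
\rm III&\omega_0\equiv2,\ \omega_1\not\equiv0&s^{1/4}e^{\pm i\varphi}&2\sqrt{\omega_1}\sqrt s&\omega_1\\
\rm IV&\omega_0\equiv2,\ \omega_1\equiv0&s^{1/2}e^{\pm i\varphi}&\sqrt{\omega_2-1/4}\,\ln s&\omega_2-1/4
\end{array}
$$
If $\omega_2\equiv1/4$ in row IV, take $y_2=s^{1/2}\ln s$. If $\ell=0$ and $\omega_0\equiv-2$, take the model solutions for $-\omega$ and multiply them by $e^{\mp\pi s}$.

A point $\lambda$ is {\it exceptional} if it is an isolated zero of the discriminant. There are at most two such points. We work in a small disc $\Omega$ centered at a real nonexceptional point $\lambda_0$. The branches are fixed at $\lambda_0$ as follows. The imaginary parts of $\ln\omega_0$ and $k$ lie in $[0,\pi]$, those of the square roots are nonnegative, and $k$ and the roots are nonnegative when real.

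Taylor's formula gives, uniformly in $\cR\times\Omega$,
\begin{equation}\label{err}
T_+y_j+T_-y_j=(\omega+z_j)y_j,\qquad y_1y_2z_j=O(|s|^{-3/2}).
\end{equation}
Indeed, $z_j=O(s^{\ell-2})$ in rows I--III and $z_j=O(s^{-3})$ in row IV. Moreover, $D=y_1T_+y_2-y_2T_+y_1$ has a limit $D_0\ne0$. In the four rows it equals $\omega_0$, $2\sinh k$, $2\sqrt{\omega_1}$ and $2\sqrt{\omega_2-1/4}$; in the logarithmic case it equals $i$.

At the end $\eps$ we apply the same table to $\omega^\eps(\sigma)=\eps^d\omega(\eps\sigma)$. This gives $y_j^\eps(\sigma)$ and $D_0^\eps$. (In the logarithmic case we read $\ln\sigma+i\pi$ in $y_2^-$.) The exceptional points do not change. By (\ref{rho}),
\begin{equation}\label{U}
\omega^\eps-2-\frac1{4\sigma^2}=(\lambda-U)\,\sigma^{-d}\bigl(1+O(1/\sigma)\bigr)+O(\sigma^{-3}).
\end{equation}

We say that the end {\it oscillates} if $\lim\sigma^2(\omega^\eps-2)>1/4$ at $\lambda_0$. Then $y_2^\eps=(y_1^\eps)^*$ and $D_0^\eps>0$ for real $\lambda$. The phase $\varphi$ depends on $\lambda$ exactly when $\ell+d\le1$ in rows I--III, or $d=2$ in row IV. By (\ref{U}), an end oscillates with a phase depending on $\lambda$ if and only if $\lambda_0\in I_\eps$. We then call the end {\it open}. Every other oscillating end is a limit circle end.

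\pt{4.3. Basic solutions.}
Row I, and row II with $|\omega_0(\lambda_0)|>2$, are called {\it hyperbolic}.

\begin{lemma}\label{lev}
For small $\Omega$, large $R$ and some $\delta>0$, equation {\rm(\ref{nf})} has a solution $Y_1=y_1(1+O(|s|^{-\delta}))$ holomorphic in $\cR\times\Omega$. In the nonhyperbolic cases it also has such a solution $Y_2=y_2(1+O(|s|^{-\delta}))$.
\end{lemma}

These solutions are given by the convergent series (\ref{series}). Put
$$\Pi=\prod_{\alpha\in\cA}(x-e^{2\pi i\alpha}),\qquad Q_j=\Pi\,\Theta\,Y_j .$$
In the hyperbolic cases define instead $Q_2(s,\lambda)=\ov{Q_1(\ov s,\ov\lambda)}$. We write $f\simeq y$ at an end if $h_f/y=1+O(\sigma^{-\delta})$ in the sector $|\arg\sigma|\le\pi/8$.

\begin{lemma}\label{basic}
The functions $Q_1,Q_2$ extend to regular solutions holomorphic in $\lambda\in\Omega$. For each end $\eps$, after multiplication by integer powers of $x$ and by nonvanishing holomorphic functions of $\lambda$, they become, in some order, solutions
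$$\xi_\eps\simeq(D_0^\eps)^{-1/2}y_1^\eps,\qquad \eta_\eps\simeq(D_0^\eps)^{-1/2}y_2^\eps .$$
At this end $[\eta_\eps,\xi_\eps]\to\eps i$. Consequently $W=[Q_1,Q_2]$ is a Laurent polynomial in $x$ whose extreme coefficients do not vanish in $\Omega$.
\end{lemma}

At an oscillating limit circle end we now replace $\xi_\eps$ by $\xi_\eps+\eta_\eps$. This is our choice of boundary condition. Let $\cO_\eps$ be the ring of convergent power series in $x^{-\eps}=e^{-2\pi\sigma}$. Define a space of germs at the end by
$$\Lambda_\eps=\cO_\eps\,\xi_\eps+x^{-\eps}\cO_\eps\,\eta_\eps .$$
Put $\widetilde\Lambda_\eps=\Lambda_\eps+\C\eta_\eps$ at an oscillating limit circle end, and $\widetilde\Lambda_\eps=\Lambda_\eps$ otherwise.

\pt{4.4. The determinant.}
Consider the solutions
$$u=(P_1Q_1+P_2Q_2)/W,$$
where $P_1,P_2$ are Laurent polynomials in $x$.

A zero $s_0$ of $W$ of order $k$, with $-1<\Im s_0\le0$, imposes exactly $k$ linear conditions for regularity of $u$. Indeed, let $\mathbf Q$ be the matrix whose rows are $(Q_1,Q_2)/\Gamma_0$ at $s$ and at $s+i$. By (\ref{MM}), $W/\det\mathbf Q$ is holomorphic and nonzero at $s_0$. So $u/\Gamma_0$ has no pole at $s_0$ or $s_0+i$ if and only if the germ $(P_1,P_2)^t$ lies in the image of the adjugate of $\mathbf Q$. This image has codimension $k$. For a simple zero the condition is the vanishing of one residue of $u/\Gamma_0$.

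For each oscillating limit circle end we add the functional that gives the coefficient of $x^0\eta_\eps$ in $u$. Denote all these functionals by $l_1,\dots,l_N$.

A {\it monomial} $x^kQ_j/W$ is {\it admissible} if it belongs to both $\widetilde\Lambda_+$ and $\widetilde\Lambda_-$. We shall see that there are exactly $N$ admissible monomials $u_1,\dots,u_N$. Put
$$J(\lambda)=\det\bigl(l_j(u_k)\bigr)_{j,k=1}^N .$$
For an open end $\eps$, let $u_0$ be the multiple of a monomial that lies in $\eta_\eps+\Lambda_\eps$. Set
\begin{equation}\label{Psi}
\Psi_\eps(s,\lambda)=\frac1{J(\lambda)}\det\begin{pmatrix}
u_0(s)&u_1(s)&\dots&u_N(s)\\
l_1(u_0)&l_1(u_1)&\dots&l_1(u_N)\\
\vdots&\vdots&&\vdots\\
l_N(u_0)&l_N(u_1)&\dots&l_N(u_N)\end{pmatrix}.
\end{equation}

\pt{4.5. The statement.}

\begin{theorem}\label{th2}
For all $m,n,c,a_k,b_l,V$ as in Subsection 1.1, the extension $\bL$ of $\cL$ defined in Subsection 6.1 is self-adjoint.

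{\rm a)} If there is no limit circle end, $\bL$ is the closure of $\cL|_{\cD_0}$. If also all $\Re b_l>0$, then $\cL$ is essentially self-adjoint on $\cH$.

{\rm b)} There is no singular continuous spectrum. The essential spectrum is the closure of $I_+\cup I_-$. Eigenvalues can accumulate in $\R$ only at the endpoints of $I_\pm$.

{\rm c)} A real nonexceptional $\lambda$ is an eigenvalue if and only if $J(\lambda)=0$. The eigenfunctions are the linear combinations of $u_1,\dots,u_N$ annihilated by $l_1,\dots,l_N$.

{\rm d)} The transform {\rm(\ref{F})} with kernels {\rm(\ref{Psi})} vanishes on the eigenfunctions and maps their orthogonal complement unitarily onto
$$L^2(I_+,d\lambda/2\pi)\oplus L^2(I_-,d\lambda/2\pi).$$
It carries $\bL$ to multiplication by $\lambda$.
\end{theorem}

Eigenfunctions at the exceptional points are described by Lemma \ref{eig}.

\smallskip
{\sc Remark.} Up to sign, the operator of \cite{Ner}, Section 5, has $m=1$, $n=0$, $c=\pi/2$ and $q=-2s\cosh\phi$. Here $I_+=\R$ and $I_-=\varnothing$.

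\smallskip
{\sc Remark.} Suppose that $c=0$, $V$ is even, both lists of parameters are closed under conjugation, and there is no limit circle end. Then $\bL$ commutes with $s\mapsto-s$. Suppose also that $b_1=0$ and $\Re b_l>0$ for $l>1$. An even $f\in\cD_0$ then lies in $\cH$, since poles at $\pm i$ would give $\cL f$ a double pole at $0$. So $\cL$ is essentially self-adjoint on the even part of $\cH$. By the duplication formula, this includes the Kontorovich--Lebedev and Wimp cases.

\section{Construction of the basic solutions}

\pt{5.1. Proof of Lemma \ref{lev}.}
If $\ell=0$ and $\omega_0\equiv-2$, replace $\omega$ by $-\omega$. We construct $Y_1$; for $Y_2$ interchange the indices. Put $\varrho=y_1/y_2$. Direct substitution shows that $Y=v_1y_1+v_2y_2$ solves (\ref{nf}) if $v=(v_1,v_2)$ satisfies
$$
T_-v-v=Hv,\qquad Hv:=\frac{v_1z_1y_1+v_2z_2y_2}{T_-D}\,(-y_2,\,y_1).
$$
Suppose that, for some $\delta\in(0,1/2)$, we have a linear operator $S_\varrho$ on holomorphic functions in $\cR\times\Omega$ such that
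\begin{equation}\label{S}
T_-S_\varrho g-S_\varrho g=g,\qquad |g|\le|\varrho|\,|s|^{-1-\delta}\ \Rightarrow\ |S_\varrho g|\le C|\varrho|\,|s|^{-\delta},
\end{equation}
with $C$ independent of large $R$. Suppose that $S_1$ has the same properties with $1$ in place of $\varrho$. Put $S=S_1\oplus S_\varrho$ and use the norm $\sup(|v_1|+|v_2/\varrho|)$. By (\ref{err}), $\|SH\|=O(R^{\delta-1/2})$. For large $R$ the series
\begin{equation}\label{series}
v=\sum_{j\ge0}(SH)^j(1,0)
\end{equation}
converges, and $Y/y_1=v_1+v_2/\varrho=1+O(|s|^{-\delta})$.

It remains to construct the operators (\ref{S}). The sum $\sum_{k\ge1}g(s+ik)$ serves as $S_1$. In the hyperbolic cases it also serves as $S_\varrho$, because $|T_+\varrho|\le|\varrho|$.

In the other cases we first find a primitive $g_1$ of $g$ with $|g_1|\le C|\varrho|\,|s|^{-\delta}$.

{\it Row II.} Here $k(\lambda_0)\in i(0,\pi)$. Integrate from infinity along $s+\tau e^{i\psi}$, $\tau\ge0$. Choose $\psi\in\{\pi/4,3\pi/4\}$ so that $\varrho$ decreases exponentially in $\tau$.

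{\it Row III.} Integrate from infinity along $t=(\sqrt s+\tau e^{i\psi})^2$. Choose $\psi\in\{\pm\pi/24,\ \pi/2\pm\pi/24\}$ so that $\varrho$ decreases exponentially in $\tau$. This is possible because $\omega_1(\lambda_0)$ is real and nonzero. The path stays in $\cR$: its velocity has argument $\frac12\arg t+\psi$, which points inward on both boundary rays.

{\it Row IV.} Here $\varrho=s^b$, or $\varrho=(\ln s)^{\pm1}$ and we put $b=0$. Choose $\delta\ne\Re b(\lambda_0)$. If $\Re b<\delta$, integrate from infinity along $\tau s$, $\tau\ge1$. If $\Re b>\delta$, integrate along the segment from $iR$ to $s$.

Now put
$$
S_\varrho g(s)=-\frac{\pi i}2\int\frac{g_1(s+\tau)}{\sinh^2\pi\tau}\,d\tau,
$$
over the contour $\Im\tau=1/2+|\Re\tau|/\sqrt3$, from left to right. Translations by such $\tau$ preserve $\cR$. The function $\varrho'/\varrho$ is uniformly close to a real constant in $(-2\pi,2\pi)$. Hence $|\varrho(s+\tau)/\varrho(s)|\le Ce^{C'|\Re\tau|}$ with $C'<2\pi$, which gives the estimate in (\ref{S}). The residue at $\tau=0$ gives the difference equation. \hfill$\square$

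\pt{5.2. Proof of Lemma \ref{basic}.}
Let $\Pi'=\prod_\cB(x-e^{2\pi i\beta'})$. By the reflection formula, $F=\Theta Y_j/(\Gamma_0\Pi')$ is holomorphic in $\cR$. It satisfies (\ref{bax}), which continues it downwards. Each linear factor of $\Delta$ raises the order of the poles by at most one, and only at points congruent to its zero modulo $i\Z$. Therefore $Q_j/\Gamma_0=\Pi\Pi'F$ is entire.

Up to a constant and a factor $1+O(1/\sigma)$, the profile of $\Theta$ is $1$ at $+\infty$ and $e^{-\pi d\sigma}$ at $-\infty$. The table shows that $e^{-\pi d\sigma}y_{1,2}(e^{i\pi}\sigma)$ coincide with $y^-_1,y^-_2$ in some order, up to constants and integer powers of $x$. In the hyperbolic cases, conjugation interchanges the two model solutions up to powers of $x$. This gives $\xi_\eps$ and $\eta_\eps$.

If $f\simeq y$, Cauchy's estimate gives $(h_f/y)'=O(\sigma^{-1-\delta})$. By (\ref{prof}), for $f\simeq y$ and $g\simeq\tilde y$ we have
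\begin{equation}\label{rule}
[f,g]=-i(1+o(1))(y\,T_+\tilde y-\tilde y\,T_+y)+O(\sigma^{-1-\delta})\bigl(|y\,T_+\tilde y|+|\tilde y\,T_+y|\bigr).
\end{equation}
For $y_1^\eps,y_2^\eps$ the products are $O(\sigma\ln\sigma)$. Hence $[\eta_\eps,\xi_\eps]\to\eps i$. \hfill$\square$

\section{The resolvent. Proof of Theorem \ref{th2}}

\pt{6.1. The domain.}
Call $\lambda\in\Omega$ {\it allowed} for the end $\eps$ if $\Im\lambda>0$, or if $\lambda$ is real and the end is not open. By the table, each end falls into one of four cases, the same for all allowed $\lambda$ in all discs.

\begin{enumerate}
\item[(i)] $y_1^\eps$ decreases faster than any power.
\item[(ii)] $\ell+d=1$ and $y_1^\eps=O(\sigma^{\ell(|\Im\sigma|-1/2)-\delta'})$ with $\delta'=\delta'(\lambda)>0$.
\item[(iii)] $y_1^\eps=\sigma^{1/2-\kappa}$. Either $d=2$ and $\Re\kappa>0$, or $d\ge3$ and $\kappa\ge0$ is constant. In the latter case (\ref{U}) shows that the end is a limit circle end exactly when $\kappa<(d-2)/2$.
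\item[(iv)] The end is an oscillating limit circle end, and $y_1^\eps,y_2^\eps$ do not depend on $\lambda$.
\end{enumerate}

In every case $\xi_\eps$ is square integrable at the end.

Let $\cD$ consist of the regular $f$ with the following properties. First, $\cL f$ is locally in $L^2(w)$. Second, near each end $f$ is a finite linear combination of functions $\xi_\eps$, $\xi_\eps^*$ with allowed values of $\lambda$, plus a function with profile $O(e^{-\sigma})$. Then $\cD_0\subset\cD$, the space $\cD$ is stable under $f\mapsto f^*$, and $\cL\cD\subset L^2(w)$.

For $f,g\in\cD$ we have $[f,g]\to0$ at both ends. In cases (i) and (ii) this follows from (\ref{prof}), and in cases (iii) and (iv) from (\ref{rule}). By (\ref{green}), $\cL$ is symmetric on $\cD$. We define $\bL$ as the closure of $\cL|_\cD$.

For small $\Omega$ the profiles of $\xi_\eps$ and $\eta_\eps$ are $O(e^{\sigma/2})$ and $O(e^{4\sigma})$. So each element of $\Lambda_\eps$ is a multiple of $\xi_\eps$ plus a function with profile $O(e^{-\sigma})$. Conversely, for a regular solution $f$,
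\begin{equation}\label{crit}
h_f=O(e^\sigma)\ \text{ and }\ [f,\xi_\eps]\to0\quad\Longrightarrow\quad f\in\Lambda_\eps .
\end{equation}
Indeed, $[f,\eta_\eps]=O(e^{5\sigma})$ is a function of $x$, so it lies in $\cO_\eps$, and (\ref{cramer}) applies.

\pt{6.2. Counting of monomials.}
Call a regular solution {\it outgoing} if it lies in $\Lambda_+\cap\Lambda_-$. By (\ref{cramer}), any regular solution of exponential growth has the form $(P_1Q_1+P_2Q_2)/W$. Each $\widetilde\Lambda_\eps$ has an $\cO_\eps$-basis of two monomials $x^{k_j^\eps}Q_j/W$, $j=1,2$. Hence the outgoing solutions are the combinations of admissible monomials annihilated by $l_1,\dots,l_N$. For $\Im\lambda>0$ they lie in $\cD$, so they vanish by symmetry.

The monomial $x^kQ_j/W$ is admissible if and only if $k_j^-\le k\le k_j^+$. Let $x^{n_\eps}$ be the leading power of $W$ at the end $\eps$. Taking the Casoratian of the basis gives $k_1^\eps+k_2^\eps=n_\eps-\eps$; at an oscillating limit circle end the sum is $n_\eps$. Since $W$ has $n_+-n_-$ zeros in $\C\setminus0$, the two numbers $N_j=k_j^+-k_j^-+1$ have sum $N$.

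If one of them were negative, there would be more than $N$ admissible monomials. This would give a nonzero outgoing solution for $\Im\lambda>0$. Thus $N_1,N_2\ge0$, and there are exactly $N$ admissible monomials. It also follows that the monomials with $k=k_j^\eps+\eps$ belong to $\widetilde\Lambda_{-\eps}$.

Suppose $J(\lambda)\ne0$. Then {\it each class in $x^\eps\Lambda_\eps/\Lambda_\eps$ contains exactly one regular solution lying in $\Lambda_{-\eps}$.} To find it, represent the class modulo $\widetilde\Lambda_\eps$ by the two monomials just mentioned. Then solve $N$ linear equations for the coefficients of $u_1,\dots,u_N$. At an open end, Cramer's rule for the class of $\eta_\eps$ gives (\ref{Psi}). By (\ref{rule}) and (\ref{crit}), $\Psi_\eps$ for real $\lambda$ does not depend on the choice of $\Omega$.

Locally in $\lambda$, the regularity conditions on $F=u/\Gamma_0$ are equivalent to
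$$\oint x^kF\,ds=\oint x^k\,T_+F\,ds=0,\qquad 0\le k<N,$$
over a fixed contour around the zeros of $W$ chosen in 4.4. These equations have holomorphic coefficients. So $\{J=0\}$ is an analytic subset of $\Omega$. It misses the upper half-disc, hence is discrete. The solutions just constructed are meromorphic in $\lambda$ and holomorphic where $J\ne0$.

\pt{6.3. The kernel of the resolvent.}
Let $J(\lambda)\ne0$. Take regular solutions $\phi_1,\phi_2\in\Lambda_+$ with
$$\phi_1\in\eta_-+\Lambda_-,\qquad \phi_2\in ix^{-1}\xi_-+\Lambda_- .$$
The function $x[\phi_1,\phi_2]$ is bounded at $x=\infty$ and tends to $1$ at $x=0$. Hence $[\phi_1,\phi_2]=x^{-1}$. Put
$$
G(s,t)=\frac{\phi_1(s)\phi_2(t)-\phi_2(s)\phi_1(t)}{e^{-2\pi t}-e^{-2\pi s}},\qquad u(s)=\int_\R G(s,t)g(t)w(t)\,dt,
$$
where $g$ is a test function. The kernel is symmetric and has no pole at $s=t$. Small shifts of the contour show that $u$ is regular.

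We compute $T_\pm u$ on $\R$ by the Sokhotski--Plemelj formula. The principal values cancel in $(\cL-\lambda)u$, because $G(\cdot,t)$ is a solution. The numerator of $G$ equals $1/(ixwA)$ at $(s+i,s)$ and $-1/(ixwB)$ at $(s-i,s)$. So each half-residue contributes $g/2$, and
$$(\cL-\lambda)u=g .$$

Next, integrate over a horizontal line near $\R$, chosen so that $|\Im(s-t)|$ stays in a compact part of $(0,1)$. The integrals
$$\int\frac{\phi_j(t)g(t)w(t)}{e^{-2\pi t}-e^{-2\pi s}}\,dt$$
equal $\mathrm{const}+O(x^{-1})$ at $+\infty$ and $x(\mathrm{const}+O(x))$ at $-\infty$. Since $\phi_j\in\Lambda_+$ and $x\phi_j\in\Lambda_-$, we get $u\in\cD$ for $\Im\lambda>0$.

Thus $(\cL-\lambda)\cD$ is dense. Applying $f\mapsto f^*$, we see that $(\cL-\ov\lambda)\cD$ is dense too. Therefore $\bL$ is self-adjoint, and $G$ is the kernel of its resolvent in the upper half of $\Omega$.

For test functions, $\langle(\bL-\lambda)^{-1}g,g\rangle$ continues meromorphically to $\Omega$, with poles only where $J=0$. The singular part of the spectral measure is therefore carried by a countable set. So there is no singular continuous spectrum.

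\pt{6.4. Eigenvalues.}
Let $\lambda_1\in\Omega$ be real and let $f$ be an outgoing solution. Denote by $C_\eps$ the coefficient of $x^0\xi_\eps$ in $f$. The Casoratian $[f^*,f]$ tends to $\eps i|C_\eps|^2$ at an open end and to $0$ at any other end. It is bounded, hence constant. This forces $C_\eps=0$ at every open end. So $f\in\cD$, and $f$ is an eigenfunction.

Conversely, the resolvent bound shows that $G$ has at most a simple pole at $\lambda_1$. Up to sign, its residue is the kernel of the eigenprojection. Fix a generic real $t$. The residues of $G(\cdot,t)$ at $s=t\pm i$ do not depend on $\lambda$. So $\operatorname{res}_{\lambda_1}G(\cdot,t)$ is a regular solution.

This solution is outgoing. Indeed, $G(\cdot,t)\in\Lambda_\eps$ means that $[G,\eta_\eps]$ and $x^\eps[G,\xi_\eps]$ are holomorphic in $x^{-\eps}$ in a fixed disc, and this property passes to the residue. Hence every eigenfunction is outgoing. This proves c).

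\pt{6.5. The Plancherel formula.}
Let $\lambda\in\Omega$ be real with $J(\lambda)\ne0$. At an open end, the coefficient of $x^0\xi_\eps$ in $G(\cdot,t)$ equals $i\Psi_\eps(t)$. For $\eps=-1$ this is clear, since $\phi_1=\Psi_-$. For $\eps=1$, use instead the basis of the same two-dimensional space with $x\phi_1\in ix\xi_++\Lambda_+$ and $x\phi_2=\Psi_+$. It has the same Casoratian, so it gives the same $G$.

For generic real $t$ consider the solution
$$
f=G(\cdot,t)-G(\cdot,t)^*-i\sum_{\eps\ \rm open}\ov{\Psi_\eps(t)}\,\Psi_\eps .
$$
The poles at $t\pm i$ cancel because $[\phi_1^*,\phi_2^*]=x^{-1}$. So $f$ is regular. At an open end both $[\xi_\eps^*,\xi_\eps]$ and $[\eta_\eps,\xi_\eps]$ tend to $\eps i$. At any other end $[\xi_\eps^*,\xi_\eps]\to0$. In either case $[f,\xi_\eps]\to0$. By (\ref{crit}), $f$ is outgoing, hence zero.

By Stone's formula, the continuous part of the spectral measure of a test function $g$ is
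$$\frac1{2\pi}\sum_{\eps:\ \lambda\in I_\eps}|\cF_\eps g(\lambda)|^2\,d\lambda .$$
By polarization, $\cF$ vanishes on eigenfunctions, is isometric on their orthogonal complement, and intertwines functions of $\bL$ with functions of $\lambda$.

Let $(v_+,v_-)$ be orthogonal to the range. Since the range is stable under multiplication by bounded functions, $\sum\ov{v_\eps}\,\cF_\eps g=0$ almost everywhere for all $g=s^ke^{-s^2}$. Hence $\sum v_\eps(\lambda)\Psi_\eps(\cdot,\lambda)=0$ for almost all $\lambda$. The $\Psi_\eps$ are linearly independent, so $v_\pm=0$. This proves d).

\pt{6.6. Essential self-adjointness.}
Suppose there is no limit circle end, and let $f\in\cD$. Put
$$\chi=e^{-\tau P},\qquad P=(1+s^2)\,r\,T_+r\,T_-r,\qquad \tau>0 .$$
The differences $T_\pm\chi-\chi$ are divisible by $r$. Therefore
$$\cL(\chi f)-\chi\cL f=(T_+\chi-\chi)AT_+f+(T_-\chi-\chi)BT_-f$$
has no real poles and tends to $0$ locally uniformly on $\R$ as $\tau\downarrow0$. In particular $\chi f\in\cD_0$.

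At the ends $\chi'=O(\psi/\sigma)$ and $\chi''=O(\psi/\sigma^2)$, where $\psi=\min(|\tau P|,|\tau P|^{-1})$. By 2.3, the profile of the commutator is at most
$$
C\sigma^d\psi\,\Bigl(\sigma^{-1}|T_+h_f-T_-h_f|+\sigma^{-2}\bigl(|T_+h_f|+|T_-h_f|\bigr)\Bigr).
$$
Its square, multiplied by $\sigma^{-d}$, is $O(\psi^2/\sigma)$ in each of the cases (i)--(iii). In case (iii) we use $\Re\kappa\ge(d-2)/2$. The integral $\int\psi^2d\sigma/\sigma$ is bounded uniformly in $\tau$.

Thus $\chi f\to f$ in norm and $\cL(\chi f)\to\cL f$ weakly. A closed graph is weakly closed, so $\cD_0$ is a core. This proves a).

\pt{6.7. Exceptional points.}
Fix $\lambda_1$ in the upper half of some $\Omega$. The functions $\phi_j/(1+x^{-1})$ belong to $L^2(w)$. Using Cauchy's estimate near $s=t$, we get
$$\|G(s,\cdot)/\Gamma_0(s)\|\le Ce^{C|s|},\qquad |\Im s|\le3/4 .$$
So for every $f$ in the domain of $\bL$, the function
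\begin{equation}\label{rep}
\frac{f(s)}{\Gamma_0(s)}=\int_\R\frac{G(s,t)}{\Gamma_0(s)}\,\bigl((\bL-\lambda_1)f\bigr)(t)\,w(t)\,dt
\end{equation}
is holomorphic in this strip and bounded by $Ce^{C|s|}\|(\bL-\lambda_1)f\|$.

\begin{lemma}\label{eig}
Every eigenfunction of $\bL$ is a regular solution of at most exponential growth in the strip. If there is no limit circle end, every such solution lying in $L^2(w)$ is an eigenfunction.
\end{lemma}

{\sc Proof.} For an eigenfunction the integrand in (\ref{rep}) is holomorphic in $t$ near $\R$. Deforming the contour near $\Re s$ gives regularity and the bound in the closed strip. The computation of 6.3 gives the equation. The converse follows from (\ref{green}) and part a). \hfill$\square$

\smallskip
By 6.3--6.5, it remains to examine the exceptional points in b). By the table and (\ref{U}), such a point $\lambda$ is of one of two kinds. Either it is the left endpoint of $I_+\cup I_-$, or $d\in\{0,2\}$ and $\omega\to-2$. In the second case $q-\lambda\ge1$ for large $|s|$, the point lies outside the closure of $I_\pm$, and there is no limit circle end.

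Suppose that a point of the second kind lies in the essential spectrum. Take unit vectors $f_k\in\cD_0$ with $f_k\to0$ weakly and $(\cL-\lambda)f_k\to0$. By (\ref{rep}), $f_k\to0$ boundedly on compact subsets of $\R$. Adding the two identities of Lemma \ref{pos} gives
$$\langle(\cL-\lambda)f_k,f_k\rangle\ge\int_\R(q-\lambda)|f_k|^2w\,ds\ge1-o(1),$$
a contradiction. Theorem \ref{th2} is proved. \hfill$\square$

\section{Absence of embedded eigenvalues}

\pt{7.1. The statement.}
Recall that $\vartheta_\eps=\pi d/2-\eps c$.

\begin{theorem}\label{th3}
Let $V=0$.

{\rm a)} The intervals $I_\eps$ are
$$
I_\eps=\begin{cases}
(0,\infty),& d<0,\\
(4\sin^2(c/2),\infty),& d=0,\\
(0,\infty),& d=1,\ \vartheta_\eps\in2\pi\Z,\\
((\gamma-1/2)^2,\infty),& d=2,\ \vartheta_\eps\in2\pi\Z,\\
\varnothing&\text{otherwise.}
\end{cases}
$$
The end $\eps$ is a limit circle end if and only if $\vartheta_\eps\in2\pi\Z$ and $|2\gamma-1|<d-2$.

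{\rm b)} There are no eigenvalues in $I_+\cup I_-$.

{\rm c)} Every positive nonexceptional eigenvalue is simple.
\end{theorem}

\pt{7.2. Proof of Theorem \ref{th3}.}
a) Since $B\sim e^{i\eps\vartheta_\eps}\sigma^d$, we have $U=(2-2\cos\vartheta_\eps+o(1))\sigma^d$. If $\vartheta_\eps\in2\pi\Z$, then
$$
\arg B=-\frac\gamma s+O(s^{-2}),\qquad \frac{|B(s+i/2)|}{|B(s)|}=1+\frac{d/4-\gamma}{2s^2}+O(s^{-3}).
$$
Hence $U=((\gamma-1/2)^2+o(1))\sigma^{d-2}$ in this case. Now apply the definitions of 4.1.

For b) and c) we use the following observation. {\it Let $f$ be a regular solution with $\lambda>0$. If, for one choice of $\eps$, both profiles of $g=e^{\eps\pi s}f$ decrease exponentially, then $f=0$.} Indeed, $e^{\eps\pi s}$ changes sign under $T_\pm$, so
$$AT_+g+BT_-g+(A+B)g=-\lambda g .$$
Lemma \ref{pos} with the plus sign gives $-\lambda\|g\|^2\ge0$.

b) A point $\lambda\in I_\eps$ is positive, and it is nonexceptional by 6.7. By 6.4, an eigenfunction $f$ has $C_\eps=0$. So its profile at this end is $O(\sigma^Ce^{-2\pi\sigma})$. At the other end the profile is $O(\sigma^C)$. The observation gives $f=0$.

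c) The Casoratian of two outgoing solutions is $O(x^{-\eps})$ at each end, hence is zero. Their images in the two-dimensional space $\Lambda_+/x^{-1}\Lambda_+$ are therefore linearly dependent. If the eigenvalue were multiple, some nonzero eigenfunction would lie in $x^{-1}\Lambda_+\cap\Lambda_-$. The observation with $\eps=1$ excludes this. \hfill$\square$

\pt{7.3. Proof of Theorem \ref{th1}.}
We are in row I, with $\ell=-d$ and $\omega_0=\lambda$. There is no limit circle end, and both ends are open for $\lambda>0$. By Theorem \ref{th2}.a and Lemma \ref{pos}, $\bL$ is self-adjoint and nonnegative.

Write $Q=f_0\Sigma$. From (\ref{Q}),
$$BT_-f_0=(\lambda-q)f_0,\qquad T_-\Sigma=\Sigma+\zeta\,T_+\Sigma .$$
So $Q$ is a solution. By the reflection formula and Stirling's formula, in $\cR$ we have
$$f_0/(\Pi\Theta y_1)=Ce^{bs}s^{b'}(1+O(1/s))$$
with some constants $b,b'$. Under $T_-$ this ratio is multiplied by $1+O(s^{-2})$. Hence $b\in2\pi\Z$ and $b'=0$. Also $\Sigma=1+O(1/s)$ in $\cR$. Sections 4 and 6 used only the properties of $Y_1$ stated in Lemma \ref{lev}. We may therefore take $Q_1=Q$ and, for real $\lambda$, $Q_2=Q^*$.

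The list $\{s_j\}$ is closed under conjugation. So for real $s$,
$$
w|Q|^2=r\,x^p\,|\Sigma|^2\prod_j\frac{\sinh\pi(s-s_j)}{\pi(s-s_j)} .
$$
This is of order $x^{2p}$ at $+\infty$ and of order $1$ at $-\infty$, while $w|\xi_\eps|^2$ and $w|\eta_\eps|^2$ are of order $1$. Thus $Q,Q^*$ are multiples of $x^p\xi_+,x^p\eta_+$, and also of $\eta_-,\xi_-$. The moduli of these factors are $|W_{2p}|^{1/2}$ and $|W_0|^{1/2}$ respectively. This proves a).

The admissible monomials are $x^kQ/W$ with $1\le k\le p$, and $x^kQ^*/W$ with $0\le k\le p-1$. By Theorems \ref{th2}.c and \ref{th3}.b, $J(\lambda)\ne0$ for every $\lambda>0$. This proves b). The functions $\Psi_\pm$ of Theorem \ref{th1} differ from (\ref{Psi}) by factors of modulus one, so c) follows from Theorem \ref{th2}.d.

Finally, let $\bL f=0$. Approximate $f$ in the graph norm by elements of $\cD_0$. Lemma \ref{pos}, formula (\ref{rep}) and Fatou's lemma give $f(s+i/2)=f(s-i/2)$. Under the hypothesis of d), $\Gamma_0$ has no poles in $|\Im s|\le1/2$. So $f$ is a Laurent polynomial in $x$. Since $\vartheta_++\vartheta_-=\pi d<0$, formula (\ref{w}) shows that $f\in L^2(w)$ only if $f=0$. \hfill$\square$

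\pt{7.4. Example of an embedded eigenvalue.}
We use the following fact about the periodic Toda chain with four particles (\cite{PG}; see \cite{KT}, Subsections 2.2, 3.1 and Proposition 1). There exist a real monic polynomial $P$ of degree $4$ and a nonzero entire function $F$ such that
$$T_+F+T_-F=PF .$$
The function $F$ grows at most exponentially in horizontal strips, and $F=O(e^{-2\pi|s|})$ on $\R$.

Take
$$
\mu=\bigl(\Gamma(1+is)\Gamma(2+is)\bigr)^{-2},\qquad q=1-\frac{P}{(1+s^2)^2},\qquad f=\bigl(\Gamma(2+is)\Gamma(2-is)\bigr)^2F .
$$
Then $V=q+A+B$ vanishes at infinity and $I_\pm=(0,\infty)$. Substitution gives $\cL f=f$ and $|f|^2w=(1+s^2)^2|F|^2$. By Lemma \ref{eig}, $1$ is an eigenvalue. So the hypothesis $V=0$ cannot be dropped from Theorem \ref{th3}.b.

\end{document}
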